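\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\tch}{\operatorname{tch}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Si}{\mathfrak S}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\Delta}
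\newcommand{\Om}{\Omega}

\begin{document}

\title[Cuspidal systems in indefinite type]{Cuspidal systems for Khovanov-Lauda-Rouquier algebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the imaginary modules of Khovanov-Lauda-Rouquier algebras along every root ray of negative norm, in any symmetrizable type and over any field. They correspond to finite strings of cuspidal modules. Restriction of irreducibles cuts a string, induction of projectives concatenates strings, and the nil-Coxeter algebra takes over the role played by the symmetric group in affine type. As a result, cuspidal systems classify the irreducible modules, imaginary ones included, in all symmetrizable types. For an arbitrary slope we show that, apart from isotropic exceptions, the cuspidal modules index the simple roots of a Borcherds algebra. We give applications to canonical bases and to reduction modulo $p$.
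\end{abstract}

\maketitle

\section{Introduction}

The Khovanov-Lauda-Rouquier (KLR) algebras $R_\al$ of \cite{KL1,KL2,R} categorify one half of a quantum group. They depend on a symmetrizable Cartan matrix, a field $F$, and an element $\al$ of the positive cone $Q_+$ of the root lattice. Their irreducible modules are labeled by the crystal $B(\infty)$ \cite{LV}. Standard module theory asks for more: a supply of \emph{cuspidal} modules, indexed by roots, from which all irreducible modules are assembled using the induction product $M\circ N$.

In finite type there is one cuspidal module for each positive root, and the irreducible modules are the heads of ordered products of these \cite{KR,McN1}. Kleshchev \cite{K} extended this picture to untwisted affine type. There the multiples of the null root contribute further \emph{imaginary} modules, and their description is the main problem left open in \cite{K}. It was solved in \cite{KM,McN2}, and for general parameters in \cite{Mu2}. The answer is given by symmetric groups, Hecke algebras and Schur algebras.

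For an arbitrary symmetrizable type, Tingley and Webster \cite{TW} reduced the classification of irreducible modules to that of the \emph{semicuspidal} ones, which they counted. Murata \cite{Mu1} constructed stratifications of the module category. In indefinite type, however, there are imaginary roots of negative norm. To our knowledge, no description of the semicuspidal modules attached to these roots has been available. We give one here.

Fix additive maps $\theta,\kappa$ from the root lattice to $\mathbb R$, with $\kappa$ positive on the simple roots. The \emph{slope} $\theta/\kappa$ defines a convex preorder $\preceq$ on $Q_+\setminus\{0\}$. We call it \emph{generic} if only proportional elements have equal slopes. Let $\al\neq0$. An $R_\al$-module $M$ is \emph{semicuspidal} if
$$\Res_{\be,\al-\be}M\neq0,\quad \be\neq0,\al\qquad\Longrightarrow\qquad\be\preceq\al .$$
It is \emph{cuspidal} if it is irreducible and the conclusion always holds with $\be\prec\al$. We write $|M|:=\al$ for the weight of $M$.

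Call an imaginary root $\ga$ \emph{isotropic} if $(\ga,\ga)=0$ and \emph{wild} if $(\ga,\ga)<0$. Fix an indivisible wild root $\ga$. A \emph{string} is a finite sequence $w=C_1\cdots C_r$ of cuspidal modules with weights in $\Z_{>0}\ga$. No order is imposed on the letters, and repetitions are allowed. Put
\begin{equation}\label{EString}
\ell(w):=r,\qquad |w|:=|C_1|+\dots+|C_r|,\qquad \De(w):=C_1\circ\dots\circ C_r .
\end{equation}
For $\si\in\Si_r$, let $\si w$ be the rearranged string, and set
\begin{equation}\label{EDeg}
\deg(\si,w):=-\sum_{a<b,\ \si(a)>\si(b)}(|C_a|,|C_b|).
\end{equation}

\medskip
\noindent{\bf Main Theorem.} {\em Let the type and the field be arbitrary, let $\preceq$ be generic, and let $\ga$ be an indivisible wild root.
\begin{enumerate}
\item[(i)] For every string $w$, the module $\De(w)$ has an irreducible head $L(w)$, and $L(w)$ is graded self-dual.
\item[(ii)] $\{L(w)\mid |w|=n\ga\}$ is a complete and irredundant system of irreducible semicuspidal $R_{n\ga}$-modules.
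\item[(iii)] The numbers $c_n$ of cuspidal $R_{n\ga}$-modules are given by
$$1-\sum_{n\ge1}c_nt^n=\prod_{n\geq1}(1-t^n)^{\mult(n\ga)} .$$
\item[(iv)] Let $|w|=(a+b)\ga$. If $w=uv$ with $|u|=a\ga$, then $\Res_{a\ga,b\ga}L(w)\simeq L(u)\boxtimes L(v)$. If there is no such factorization, the restriction is zero.
\item[(v)] The projective covers $P(w)$ of the $L(w)$ among semicuspidal modules satisfy $P(u)\circ P(v)\simeq P(uv)$.
\item[(vi)] $[\De(w):L(u)]_q$ is zero if $\ell(u)>\ell(w)$, and equals $\sum_{\si w=u}q^{\deg(\si,w)}$ if $\ell(u)=\ell(w)$.
\item[(vii)] For a cuspidal module $C$ with $|C|\in\Z_{>0}\ga$, the algebra $\End(C^{\circ n})$ is the nil-Coxeter algebra of $\Si_n$, with generators in degree $-(|C|,|C|)$.
\end{enumerate}}
\medskip

The proof is in Section~\ref{SIm}. There we also treat the real and isotropic rays, and obtain a classification of all irreducible $R_\al$-modules in terms of cuspidal modules (Theorem~\ref{TClass}). Part (iv) implies that the part of Lusztig's canonical basis attached to a wild ray is a free monoid under multiplication (Corollary~\ref{CCan}). It also reduces all decomposition numbers on the ray to multiplicities of cuspidal modules (Corollary~\ref{CRed}).

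In Section~\ref{SMore} the preorder is arbitrary. The roots of one slope form the positive root system of a Borcherds algebra. We prove that, apart from isotropic exceptions, the cuspidal modules of that slope index its simple roots. If there are no isotropic cuspidal modules, then its enveloping algebra counts the irreducible modules with a given cuspidal support (Theorem~\ref{TBorch}).

The method is a Harish-Chandra theory for KLR algebras, developed in Section~\ref{SSupp}. The key step is Lemma~\ref{LKey}, which says that the square of a cuspidal module of non-positive norm has a non-scalar endomorphism. In non-symmetric types we have neither geometry nor spectral parameters to produce it. We obtain it from a twisted Leibniz rule, together with the fact that KLR algebras are bounded below in degree.

Two things are not done here. We count the wild cuspidal modules and identify the span of their classes, but we do not compute their individual characters. By Remark~\ref{RUniv}, that problem contains the character problem for all cyclotomic KLR algebras. Also, for an isotropic cuspidal module $C$ we reduce the classification to the $n!$-dimensional algebra $\End(C^{\circ n})$, but we do not give a presentation of it. For untwisted affine types see \cite{KM,Mu2}.

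Several earlier results have the same flavor. The root spaces along a wild ray span a free Lie algebra \cite[Corollary 11.12]{Kac}. The Main Theorem categorifies this fact and does not use it. Free monoids occur in the canonical bases of quivers with loops \cite{Lu,Bo}, and free algebras occur in the BPS theory of totally negative $2$-Calabi-Yau categories \cite{DHS}. KLR algebras for Borcherds data were introduced in \cite{KOP}, and faces of convex orders were studied in \cite{TW,MT}. Section~\ref{SSupp} borrows its outline from the Harish-Chandra theory of finite general linear groups \cite{BDK}, and from the construction of crystal operators in \cite{KL1,LV}.

\section{Preliminaries}

\subsection{Lie theoretic notation}\label{SSLie}
Let $(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $I$ finite. Let $\g$ be the corresponding Kac-Moody algebra over $\mathbb C$. It has simple roots $\al_i$, Chevalley generators $e_i$, positive part $\n=\bigoplus_{\al>0}\g_\al$, and root multiplicities $\mult(\al)=\dim\g_\al$. We normalize the invariant form so that $(\al_i,\al_i)\in2\Z_{>0}$. The \emph{norm} of $\al$ is $(\al,\al)$, and the norm of a module is the norm of its weight.

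We use the following facts from \cite[Chapter 5 and Corollary 11.12]{Kac}. A real root is indivisible, has multiplicity one, and has no proper positive multiple which is a root. The imaginary roots are the roots of non-positive norm. If a ray contains an imaginary root, then all non-zero lattice points on the ray are roots. If $\ga$ is isotropic, then $\bigoplus_{n>0}\g_{n\ga}$ is abelian.

\subsection{KLR algebras}
Choose polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)\in F[u,v]$ with $Q_{ii}=0$. For $i\neq j$ we require that $Q_{ij}$ be homogeneous of degree $-2(\al_i,\al_j)$, where $\deg u=(\al_i,\al_i)$ and $\deg v=(\al_j,\al_j)$, and that $u^{-c_{ij}}$ have non-zero coefficient. The graded algebra $R_\al$ has the usual generators $1_{\bi},y_r,\psi_s$ and relations \cite[\S2.3]{K}. Here $\bi$ runs over the words in $I$ of weight $\al$. The algebra is bounded below in degree and has finite dimensional graded components.

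Modules are graded, and finite dimensional unless stated otherwise. We write $M\langle d\rangle$ for a degree shift, $\simeq$ for a graded isomorphism, $\circledast$ for graded duality, and $[M:L]_q$ for graded composition multiplicities. The space $\Hom$ contains homomorphisms of all degrees. Irreducible modules are absolutely irreducible, and each has a unique self-dual shift \cite[\S3.2]{KL1}, \cite{KL2}. We always use that shift. Hence the irreducible modules over $R_{\be_1}\otimes\dots\otimes R_{\be_r}$ are, up to shift, the outer tensor products of irreducible modules. By the K\"unneth formula,
\begin{equation}\label{EKun}
\operatorname{Ext}^1(L_1\boxtimes\dots\boxtimes L_r,\ L_1'\boxtimes\dots\boxtimes L_r')=0
\end{equation}
for irreducible $L_a,L_a'$ whenever $L_a\not\simeq L_a'$ for at least two values of $a$.

\subsection{Induction and the Mackey Theorem}
Induction is exact and left adjoint to restriction. Restriction is exact and commutes with $\circledast$. Moreover $(M\circ N)^\circledast\simeq(N^\circledast\circ M^\circledast)\langle(|M|,|N|)\rangle$ \cite[\S2.5]{K}. By the basis theorem for $R_\al$,
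\begin{equation}\label{EBasis}
M_1\circ\dots\circ M_n=\bigoplus_x\psi_x\otimes(M_1\boxtimes\dots\boxtimes M_n),
\end{equation}
where $x$ runs over the minimal coset representatives. A product of $m$ of the generators $\psi_s$ maps $1\otimes(M_1\boxtimes\dots\boxtimes M_n)$ into the span of the summands with $x$ of length at most $m$. Changing the reduced expression of $x$ changes $\psi_x$ only by shorter terms.

The Mackey Theorem \cite[Proposition 2.18]{KL1}, \cite[\S2.6]{K} gives a filtration of $\Res_{\be_1,\dots,\be_m}(M_1\circ\dots\circ M_n)$. It has one layer for each $n\times m$ matrix $(\al_{ab})$ over $Q_+$ with row sums $|M_a|$ and column sums $\be_b$. To form this layer, restrict each $M_a$ along its row, regroup the tensor factors by columns, and induce along each column. Then shift the degree by $-\sum_{a<a',\,b>b'}(\al_{ab},\al_{a'b'})$. The filtration comes from a filtration of bimodules. So it is natural, and it applies to infinite dimensional modules as well.

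\subsection{Categorification}
Let $G$ be the direct sum of the Grothendieck groups of all the $R_\al$, specialized at $q=1$ and tensored with $\mathbb C$. By \cite{KL1,KL2,R}, the formula
$$\langle[M],e_{i_1}\cdots e_{i_d}\rangle=\dim1_{i_1\dots i_d}M$$
defines a perfect pairing between the weight spaces of $G$ and those of $U(\n)$. For homogeneous $x,y\in U(\n)$ of weights $\be,\be'$ we have
\begin{equation}\label{EPair}
\langle[M],xy\rangle=\langle[\Res_{\be,\be'}M],x\otimes y\rangle .
\end{equation}

\section{Semicuspidal modules}

\subsection{Convex preorders}
Until Section~\ref{SIm} the preorder $\preceq$ need not be generic. The slope of a sum is a weighted average, with positive weights, of the slopes of the summands. We use this without comment. Call $\be$ a \emph{prefix} of $M$ if $\Res_{\be,|M|-\be}M\neq0$. The prefixes of a product are the sums of prefixes of its factors.

Let $\Om\subset Q_+\setminus\{0\}$ be the set of all elements of some fixed slope. An \emph{$\Om$-module} is a module of weight zero, or a semicuspidal module with weight in $\Om$. Semicuspidality means that certain idempotents $1_{\bi}$ act as zero. So the semicuspidal modules of weight $\al$ are the modules over a quotient $S_\al$ of $R_\al$.

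\begin{Lemma}\label{LOm}
Let $M_1,\dots,M_n$ be $\Om$-modules, possibly infinite dimensional. Let $M=M_1\circ\dots\circ M_n$, and let $\be_1,\dots,\be_m\in\Om$ have sum $|M|$.
\begin{enumerate}
\item[(i)] $M$ is an $\Om$-module.
\item[(ii)] $\Res_{\be_1,\dots,\be_m}M$ is a module over $S_{\be_1}\otimes\dots\otimes S_{\be_m}$.
\item[(iii)] Every non-zero Mackey layer of this restriction has all its matrix entries in $\Om\cup\{0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A sum of prefixes of the $M_a$ has slope at most that of $\Om$. Equality holds only if each summand lies in $\Om\cup\{0\}$. This gives (i). It also shows that all partial row sums of a contributing matrix lie in $\Om\cup\{0\}$, and taking differences gives (iii). Finally, suppose that $\be\neq0$ and $\be_1+\dots+\be_{b-1}+\be$ is a prefix of $M$. Then $\be\preceq\be_b$, which gives (ii).
\end{proof}

\subsection{Rough classification of irreducible modules}
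The next result is due to Tingley and Webster \cite[\S2]{TW}; see \cite{K} for affine type. We recall the short proof.

\begin{Proposition}\label{PRough}
Let $L_1,\dots,L_s$ be irreducible semicuspidal modules of weights $\be_1\succ\dots\succ\be_s$. Then $L_1\circ\dots\circ L_s$ has an irreducible self-dual head, which occurs once as a composition factor. Every irreducible module is such a head for a unique sequence $L_1,\dots,L_s$.
\end{Proposition}

\begin{proof}
The non-zero prefixes of the product which have maximal slope are prefixes of $L_1$. So $\Res_{\be_1,\be_2+\dots+\be_s}$ of the product is $L_1\boxtimes(L_2\circ\dots\circ L_s)$. By induction, $\Res_{\be_1,\dots,\be_s}$ of the product is $L_1\boxtimes\dots\boxtimes L_s$. By adjunction, every non-zero quotient has this same restriction. The first claim follows.

The head $L$ determines $\be_1$, as the prefix of greatest height among its prefixes of maximal slope. The head of $\Res_{\be_1,|L|-\be_1}L$ then determines $L_1$ and the head of $L_2\circ\dots\circ L_s$. Uniqueness follows by induction.

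Given any irreducible $L$, choose $\be_1$ by the same rule, and choose an irreducible submodule $L_1\boxtimes L'$ of $\Res_{\be_1,|L|-\be_1}L$, up to shift. By the choice of $\be_1$, the module $L_1$ is semicuspidal and every non-zero prefix of $L'$ is $\prec\be_1$. Now apply induction to $L'$.
\end{proof}

\subsection{The Grothendieck group of a slope}
Let $G_\Om\subseteq G$ be the span of the irreducible $\Om$-modules, and let $\n_\Om:=\bigoplus_{\al\in\Om}\g_\al$.

\begin{Proposition}\label{PCount}
The pairing between $G_\Om$ and $U(\n_\Om)$ is perfect in each weight. In particular, the number of irreducible semicuspidal modules of weight $\al\in\Om$ is $\dim U(\n_\Om)_\al$.
\end{Proposition}

\begin{proof}
Proposition~\ref{PRough} and the PBW theorem both express $\dim U(\n)_\al$ as a sum, over the decompositions $\al=\be_1+\dots+\be_s$ with $\be_1\succ\dots\succ\be_s$, of products over the parts. Comparing the two expressions gives the count, by induction on the height. The PBW theorem also gives, for $\al\in\Om$,
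$$U(\n)_\al=U(\n_\Om)_\al+\sum_{\be\succ\al}U(\n)_\be\,U(\n)_{\al-\be}.$$
By \eqref{EPair}, the space $G_\Om$ annihilates the last sum. So $G_\Om$ embeds into the graded dual of $U(\n_\Om)$, and the dimensions agree.
\end{proof}

\section{Cuspidal supports}\label{SSupp}

We keep a slope class $\Om$ fixed. \emph{Strings} are now finite sequences of cuspidal $\Om$-modules, and we retain the notation \eqref{EString} and \eqref{EDeg}. For $w=C_1\cdots C_r$, put
$$C_w:=C_1\boxtimes\dots\boxtimes C_r,\qquad \Res_w:=\Res_{|C_1|,\dots,|C_r|}.$$

\subsection{Top characters}
The \emph{depth} $\dep M$ of a non-zero $\Om$-module $M$ is the largest $r$ such that $\Res_{\be_1,\dots,\be_r}M\neq0$ for some $\be_1,\dots,\be_r\in\Om$. Modules of weight zero have depth zero. The cuspidal modules are the irreducible modules of depth one.

If $r=\dep M$, then every composition factor of such a restriction is a shift of some $C_w$. Otherwise, by Lemma~\ref{LOm}(ii), we could restrict further. Define the \emph{top character}
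$$\tch M:=\sum_{\ell(w)=\dep M}[\Res_wM:C_w]_q\;w .$$
It is non-zero and has coefficients in $\Z_{\ge0}[q,q^{-1}]$. It is the sum of the top characters of those composition factors of $M$ which have depth $\dep M$. The strings occurring in it are the \emph{top strings} of $M$.

\begin{Lemma}\label{LTop}
Let $M,N$ be non-zero $\Om$-modules.
\begin{enumerate}
\item[(i)] $\dep(M\circ N)=\dep M+\dep N$. Moreover, $\tch(M\circ N)$ is the quantum shuffle product of $\tch M$ and $\tch N$, in which moving $C'$ to the left of $C$ contributes $q^{-(|C|,|C'|)}$. In particular,
\begin{equation}\label{ETopDelta}
\tch\De(w)=\sum_{\si\in\Si_{\ell(w)}}q^{\deg(\si,w)}\,\si w .
\end{equation}
\item[(ii)] Let $\be,\be'\in\Om\cup\{0\}$ have sum $|M|$. Every composition factor $X\boxtimes Y$ of $\Res_{\be,\be'}M$ satisfies $\dep X+\dep Y\le\dep M$. The part of $\tch M$ formed by the strings having an initial segment of weight $\be$ is
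$$\sum_{\dep X+\dep Y=\dep M}[\Res_{\be,\be'}M:X\boxtimes Y]_q\;\tch X\cdot\tch Y,$$
where the dot denotes concatenation.
\item[(iii)] If $X,Y$ are irreducible $\Om$-modules, then every irreducible quotient and every irreducible submodule of $X\circ Y$ has depth $\dep X+\dep Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Consider a non-zero Mackey layer of $\Res_{\be_1,\dots,\be_r}(M\circ N)$, with all $\be_b\in\Om$. By Lemma~\ref{LOm}(iii), its matrix has at most $\dep M$ non-zero entries in the first row and at most $\dep N$ in the second. Each column is non-zero, so $r\le\dep M+\dep N$. When equality holds, each column has exactly one non-zero entry. No induction then takes place, and the layers are exactly the shuffles.

(ii) This follows from the transitivity and exactness of restriction.

(iii) The restriction of an irreducible quotient contains $X\boxtimes Y$, so (i) and (ii) apply. For submodules use duality.
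\end{proof}

\subsection{Supports}

\begin{Lemma}\label{LSupp}
Let $L$ be an irreducible $\Om$-module. The top strings of $L$ are rearrangements of each other. For each top string $w$, a shift of $C_w$ embeds into $\Res_wL$, and so $L$ is a quotient of a shift of $\De(w)$.
\end{Lemma}

\begin{proof}
Take a non-zero restriction of $L$ with $\dep L$ parts. An irreducible submodule of it is a shift of some $C_u$. Thus $L$ is a quotient of a shift of $\De(u)$, and by \eqref{ETopDelta} every top string of $L$ is a rearrangement of $u$.

Two different rearrangements differ in at least two places. So \eqref{EKun} shows that $\Res_wL$ is a direct sum of modules, each having only one composition factor up to shift. The summand for $C_w$ is non-zero, and we take a constituent of its socle.
\end{proof}

The multiset of letters in a top string of $L$ is the \emph{cuspidal support} of $L$.

\begin{Lemma}\label{LHead}
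If $\deg(\si,w)\neq0$ for all $\si\neq1$, then $\De(w)$ has an irreducible head. In particular, if $C$ is a cuspidal module of non-zero norm, then there is exactly one irreducible module with support $C^n$.
\end{Lemma}

\begin{proof}
By \eqref{ETopDelta}, the unshifted module $C_w$ occurs exactly once in $\Res_w\De(w)$. By adjunction it occurs in the restriction of every non-zero quotient of $\De(w)$. So the head is irreducible. The second claim follows from Lemma~\ref{LSupp}.
\end{proof}

\subsection{Crystal operators}
Let $C$ be a cuspidal $\Om$-module. For an irreducible $\Om$-module $L$, let $\eps_C(L)$ be the largest $n$ such that some top string of $L$ begins with $C^n$.

\begin{Proposition}\label{PCrys}
Let $D$ and $N$ be irreducible $\Om$-modules such that $D$ has support $C^n$ and $\eps_C(N)=0$. Then $D\circ N$ has an irreducible head $L$, and $\eps_C(L)=n$. Consider the composition factors $X\boxtimes Y$ of $\Res_{|D|,|N|}(D\circ N)$ such that $X$ has support $C^n$ and $\dep Y=\dep N$. The only such factor is $D\boxtimes N$. It occurs once, and it occurs in the restriction of $L$. Up to shift, every irreducible $\Om$-module arises in this way from a unique pair $(D,N)$.
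\end{Proposition}

\begin{proof}
No top string of $N$ begins with $C$. So, by Lemma~\ref{LTop}(i), the strings of $\tch(D\circ N)$ which begin with $C^n$ add up to $\tch D\cdot\tch N$, and none begins with $C^{n+1}$. The submodule $D\boxtimes N$ of the restriction already accounts for all these strings. By Lemma~\ref{LTop}(ii) there is no other factor $X\boxtimes Y$ of the stated kind.

The restriction of every non-zero quotient of $D\circ N$ contains $D\boxtimes N$. Hence the head $L$ is irreducible, $\eps_C(L)=n$, and $L$ determines the pair $(D,N)$.

Now let $L$ be any irreducible $\Om$-module, and let $C^nu$ be a top string of $L$ with $n=\eps_C(L)$. Lemma~\ref{LSupp} gives a non-zero homomorphism
$$\De(C^n)\boxtimes\De(u)\to\Res_{n|C|,|u|}L .$$
Choose an irreducible submodule of its image. It is a shift of $D\boxtimes N$, where $D$ is a composition factor of $\De(C^n)$ and $N$ is one of $\De(u)$. Then $L$ is a quotient of a shift of $D\circ N$. Lemma~\ref{LTop}(iii) forces $\dep D=n$ and $\dep N=\ell(u)$. So $D$ has support $C^n$. Finally, $\eps_C(N)=0$ by Lemma~\ref{LTop}(ii) and the maximality of $n$.
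\end{proof}

\section{Intertwiners}

\subsection{The square of a cuspidal module}
Let $C$ be cuspidal of weight $\al$, and put $k:=-(\al,\al)$. The Mackey Theorem gives an exact sequence
\begin{equation}\label{ESq}
0\to C\boxtimes C\to\Res_{\al,\al}(C\circ C)\to(C\boxtimes C)\langle k\rangle\to0 .
\end{equation}
For $\al=\al_i$ it does not split, because of the nil-Hecke relation.

\begin{Lemma}\label{LKey}
If $(\al,\al)\le0$, then \eqref{ESq} splits.
\end{Lemma}

\begin{proof}
Let $B$ be the quotient of $R_\al$ by the idempotents $1_{\bi}$ for which $\bi$ has a proper non-empty initial segment of weight $\succeq\al$. Then $C$ is a $B$-module. Put $X:=\Res_{\al,\al}(B\circ B)$.

If $\be\neq0,\al$, we cannot have both $\be\prec\al$ and $\al-\be\prec\al$. So $X$ has only two non-zero Mackey layers. The idempotents defining $B$ vanish on both layers, hence on $X$. Thus $X$ is a bimodule over $B\otimes B$, and
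$$\Res_{\al,\al}(C\circ C)=X\otimes_{B\otimes B}(C\boxtimes C).$$
The bottom layer is the sub-bimodule $B\otimes B$. The top layer is generated by the image of the element $t\in X$ of degree $k$ which crosses the two blocks of strands. For all $a,b\in B$ we have
\begin{equation}\label{ECross}
(a\otimes b)\,t-t\,(b\otimes a)\in B\otimes B .
\end{equation}

Choose a primitive idempotent $e\in B$ of degree zero with $eC\neq0$. Then $eC=Fv$ is one-dimensional. Put $A:=eBe$, and let $\chi:A\to F$ give the action on $v$. The homomorphism $\chi$ vanishes in non-zero degrees. The algebra $A$ is bounded below in degree, and $A_0$ is a finite dimensional local algebra. Therefore:
\begin{itemize}
\item[(a)] a homogeneous element of $\ker\chi$ of degree $\leq0$ is nilpotent;
\item[(b)] an element of degree $0$ outside $\ker\chi$ is invertible.
\end{itemize}

Put $t':=(e\otimes e)\,t\,(e\otimes e)$. By \eqref{ECross}, the formula
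$$\partial(a):=(a\otimes e)\,t'-t'\,(e\otimes a)$$
defines a linear map $\partial:A\to A\otimes A$ of degree $k\ge0$. It satisfies the twisted Leibniz rule
$$\partial(ab)=(a\otimes e)\,\partial(b)+\partial(a)\,(e\otimes b).$$

We claim that $(\chi\otimes\chi)\partial(a)=0$ for all $a\in\ker\chi$. Suppose this fails for a homogeneous $a$. Then $\partial(a)$ has degree $0$, so $a$ has degree $-k\le0$. By (a), there is $n\geq 2$ with $a^n=0$ and $a^{n-1}\neq0$. The Leibniz rule gives
$$0=\partial(a^n)=\sum_{j=0}^{n-1}(a^j\otimes e)\,\partial(a)\,(e\otimes a^{n-1-j}).$$
Apply the algebra homomorphism $\chi\otimes\mathrm{id}$. Only the term $j=0$ survives, so $ua^{n-1}=0$, where $u:=(\chi\otimes\mathrm{id})\partial(a)$. By (b), the element $u$ is invertible. This contradiction proves the claim.

Now consider the homogeneous vector $z:=t'\otimes(v\otimes v)$ of $\Res_{\al,\al}(C\circ C)$. Its image in the quotient in \eqref{ESq} is non-zero. For $a\in\ker\chi$ the claim gives
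$$(a\otimes e)z=t'\otimes(v\otimes av)+\partial(a)(v\otimes v)=0 .$$
The same argument with the tensor factors interchanged gives $(e\otimes a)z=0$. So the submodule $Z$ generated by $z$ satisfies $(e\otimes e)Z=Fz$. All composition factors of $Z$ are shifts of $C\boxtimes C$, so $Z$ is irreducible. It therefore maps isomorphically onto the quotient in \eqref{ESq}.
\end{proof}

\subsection{Homomorphisms between products}

\begin{Proposition}\label{PHom}
Let $w$ be a string in which no letter of positive norm is repeated, and let $u$ be a string with $\ell(u)=\ell(w)$ and $|u|=|w|$. Then $\Res_u\De(w)$ is semisimple. The space $\Hom(\De(u),\De(w))$ has a basis $\{r_\si\mid\si w=u\}$, with $r_\si$ of degree $\deg(\si,w)$.
\end{Proposition}

\begin{proof}
Let $C,C'$ be letters at two different places of $w$. The top Mackey layer of $\Res_{|C'|,|C|}(C\circ C')$ is a shift of $C'\boxtimes C$. If $|C|\neq|C'|$, there is no other layer. If $|C|=|C'|$, the only other layer is $C\boxtimes C'$. The extension then splits, by \eqref{EKun} if $C\neq C'$ and by Lemma~\ref{LKey} if $C=C'$. In all cases, adjunction yields a homomorphism $r:C'\circ C\to C\circ C'$ of degree $-(|C|,|C'|)$ such that
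$$r(1\otimes c'\otimes c)\in\psi_x\otimes c\otimes c'+1\otimes(C\boxtimes C'),$$
where $x$ crosses the two blocks.

Compose such maps along a reduced expression of $\si$ to obtain $r_\si:\De(\si w)\to\De(w)$. Two blocks cross at most once, so the lengths of the block crossings add. By the remarks after \eqref{EBasis}, the map $r_\si$ sends a pure tensor in $1\otimes C_{\si w}$ to
\begin{equation}\label{ELead}
\psi_{\tilde\si}\otimes(\text{the rearranged tensor})+(\text{shorter terms}).
\end{equation}
Here $\tilde\si$ is the block permutation determined by $\si$. Different $\si$ give different $\tilde\si$, so the maps $r_\si$ with $\si w=u$ are linearly independent.

By adjunction, $\dim\Hom(\De(u),\De(w))$ is the ungraded multiplicity of $C_u$ in the socle of $\Res_u\De(w)$. By \eqref{ETopDelta}, the number of maps just constructed is the composition multiplicity of $C_u$. So the maps form a basis, and all copies of $C_u$ lie in the socle. This holds for every $u$, which proves semisimplicity.
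\end{proof}

\section{Imaginary modules}\label{SIm}

In this section $\preceq$ is generic. So each slope class is $\Om=\Z_{>0}\ga$ for an indivisible $\ga\in Q_+$. By Proposition~\ref{PCount} and \S\ref{SSLie}, the class carries non-zero semicuspidal modules only if $\ga$ is a root.

\subsection{Wild rays}
Let $(\ga,\ga)<0$. Then $\deg(\si,w)>0$ for every string $w$ and every $\si\neq1$.

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{LHead}, $\De(w)$ has an irreducible head $L(w)$. By Lemma~\ref{LSupp}, every irreducible $\Om$-module is a shift of some $L(w)$. We first show that
\begin{equation}\label{EOne}
\tch L(w)=w .
\end{equation}
By adjunction, $w$ occurs in $\tch L(w)$ in degree zero. Let $q^du$ be any term of $\tch L(w)$. By Proposition~\ref{PHom}, the module $\Res_uL(w)$ is semisimple. So $C_u\langle d\rangle$ embeds into it, and $L(w)$ is a quotient of $\De(u)\langle d\rangle$. By \eqref{ETopDelta}, all other terms of $\tch L(w)$, counted with multiplicity, have degree greater than $d$. This holds for every term, so there is only one. This proves \eqref{EOne}.

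(i), (ii) By \eqref{EOne}, the modules $L(w)$ are pairwise non-isomorphic, even up to shift. The dual $L(w)^\circledast$ is a shift of some $L(u)$ and has top character $w$. So $L(w)^\circledast\simeq L(w)$.

(iii) By (ii), the irreducible $\Om$-modules have generating function $(1-\sum_nc_nt^n)^{-1}$. By Proposition~\ref{PCount}, it equals $\prod_n(1-t^n)^{-\mult(n\ga)}$.

(iv) Put $M:=\Res_{a\ga,b\ga}L(w)$. Suppose that a shift of $L(u)\boxtimes L(v)$ lies in the socle of $M$. Then $L(w)$ is a quotient of a shift of $L(u)\circ L(v)$, so $\ell(u)+\ell(v)=\ell(w)$ by Lemma~\ref{LTop}(iii). Now Lemma~\ref{LTop}(ii) and \eqref{EOne} give $uv=w$ and $[M:L(u)\boxtimes L(v)]_q=1$. Hence, if $M\neq0$, its socle is $L(u)\boxtimes L(v)$, and this factor occurs only once in $M$. Since $M$ is self-dual, its head is the same factor. So $M$ is irreducible. Conversely, if $w=uv$ with $|u|=a\ga$, then $M\neq0$ by \eqref{EOne}.

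(v) The module $P(u)\circ P(v)$ is finitely generated, and semicuspidal by Lemma~\ref{LOm}(i). For a semicuspidal module $M$ of the same weight,
$$\Hom(P(u)\circ P(v),M)=\Hom(P(u)\boxtimes P(v),\Res_{|u|,|v|}M).$$
By Lemma~\ref{LOm}(ii) this is an exact functor of $M$. So $P(u)\circ P(v)$ is projective over $S_{|uv|}$. By (iv), its head is $L(uv)$.

(vi) Composition factors of $\De(w)$ have depth at most $\ell(w)$. For those of depth $\ell(w)$, compare \eqref{ETopDelta} with \eqref{EOne}.

(vii) Put $k:=-(|C|,|C|)>0$. By Proposition~\ref{PHom}, $\End(C^{\circ n})$ has a basis $\{r_\si\mid\si\in\Si_n\}$, and $\deg r_\si$ is $k$ times the length of $\si$. It is generated by the maps $r_1,\dots,r_{n-1}$ attached to the simple transpositions, and distant $r_j$ commute. The algebra $\End(C^{\circ2})$ vanishes in degree $2k$, so $r_j^2=0$. The algebra $\End(C^{\circ3})$ is one-dimensional in degree $3k$. The elements $r_1r_2r_1$ and $r_2r_1r_2$ of this component have the same leading term \eqref{ELead}, so they are equal. These are the defining relations of the nil-Coxeter algebra, and both algebras have dimension $n!$.
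\end{proof}

\subsection{Isotropic rays}
Let $\ga$ be an isotropic root. For a cuspidal $\Om$-module $C$, put $H_n(C):=\End(C^{\circ n})$. By Proposition~\ref{PHom}, this algebra has dimension $n!$ and is concentrated in degree zero. The next result extends the reduction to one color of \cite[\S5.3]{K}.

\begin{Proposition}\label{PIso}
The irreducible modules with support $C^n$ are in natural bijection with the irreducible $H_n(C)$-modules. The irreducible $\Om$-modules are exactly the products $D_1\circ\dots\circ D_m$, where $D_j$ is irreducible with support $C_j^{n_j}$, the $n_j$ are positive, and the $C_j$ are distinct. The factors $D_j$ are unique up to order.
\end{Proposition}

\begin{proof}
Put $w=C^n$. Consider the abelian category of subquotients of finite direct sums of shifts of $\De(w)$. By Proposition~\ref{PHom}, the functor $\Res_w$ takes semisimple values on it. So $\Hom(\De(w),-)$ is exact there, and $\De(w)$ is a projective object. Its irreducible quotients therefore correspond to the irreducible $H_n(C)$-modules. By Lemma~\ref{LSupp}, these quotients are the irreducible modules with support $C^n$.

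For each cuspidal $C$, Proposition~\ref{PCount} provides an element $e_C\in U(\n_\Om)_{|C|}$ which pairs to $1$ with $C$ and to $0$ with all other irreducible $\Om$-modules. By \eqref{EPair}, if $L$ has depth $r$, then the coefficient of $C_1\cdots C_r$ in $\tch L$ at $q=1$ is $\langle[L],e_{C_1}\cdots e_{C_r}\rangle$. The algebra $U(\n_\Om)$ is commutative. So every rearrangement of a top string of $L$ is again a top string. Hence $\eps_C(L)$ is the multiplicity of $C$ in the support of $L$.

Let $D,N,L$ be as in Proposition~\ref{PCrys}. Every composition factor of $D\circ N$ of maximal depth has a top string beginning with $C^n$. By that proposition, $L$ is the only such factor, and it occurs once. By Lemma~\ref{LTop}(iii), the head and the socle of $D\circ N$ both equal this factor. So $D\circ N\simeq L$, and $L$ is self-dual by its restriction. The result follows from Proposition~\ref{PCrys}, by induction on the number of distinct letters in the support.
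\end{proof}

\subsection{Classification of irreducible modules}
Let $\rho$ be a real root. By Proposition~\ref{PCount}, there is a unique irreducible semicuspidal module of each weight $m\rho$. For $m=1$ it is a cuspidal module $L_\rho$. A product of irreducible modules always has a composition factor of multiplicity one; the proof in \cite[\S2.8]{K} does not depend on the type. So $L_\rho^{\circ m}$ is irreducible.

A \emph{root partition} $\pi$ attaches a label $\pi_\ga$, and with it a module $L(\pi_\ga)$, to each indivisible positive root $\ga$, as follows.
\begin{itemize}
\item If $\ga$ is real, $\pi_\ga$ is an integer $m\geq0$, and $L(\pi_\ga)$ is the self-dual shift of $L_\ga^{\circ m}$.
\item If $\ga$ is isotropic, $\pi_\ga$ assigns to each cuspidal module $C$ on the ray an integer $n_C\ge0$ and an irreducible $H_{n_C}(C)$-module, with almost all $n_C$ zero. The module $L(\pi_\ga)$ is the product given by Proposition~\ref{PIso}.
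\item If $\ga$ is wild, $\pi_\ga$ is a string $w$, and $L(\pi_\ga):=L(w)$.
\end{itemize}
We require almost all $L(\pi_\ga)$ to have weight zero. Let $\Pi(\al)$ be the set of root partitions of total weight $\al$. The \emph{standard module} $\De(\pi)$ is the product of the $L(\pi_\ga)$, taken in decreasing order of $\ga$. Proposition~\ref{PRough}, Proposition~\ref{PIso} and the Main Theorem now give:

\begin{Theorem}\label{TClass}
In every symmetrizable type and over every field, each $\De(\pi)$ has an irreducible self-dual head $L(\pi)$, and $[\De(\pi):L(\pi)]_q=1$. The modules $\{L(\pi)\mid\pi\in\Pi(\al)\}$ form a complete and irredundant system of irreducible $R_\al$-modules.
\end{Theorem}

\subsection{Canonical bases and reduction modulo $p$}
Let $\ga$ be wild again. Suppose first that the Cartan matrix is symmetric, that $F$ has characteristic zero, and that the $Q_{ij}$ come from a quiver. Then the irreducible modules are dual to the canonical basis of Lusztig's algebra $\mathbf f$ \cite{VV}. Let $b_w$ be the canonical basis element dual to $L(w)$.

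\begin{Corollary}\label{CCan}
The canonical basis elements of $\bigoplus_{n\geq0}\mathbf f_{n\ga}$ other than the $b_w$ span a two-sided ideal. Modulo this ideal, $b_ub_v=b_{uv}$ for all strings $u,v$.
\end{Corollary}

\begin{proof}
Let $b,b'$ be canonical basis elements in these weights, dual to $L,L'$. The coefficient of $b_w$ in $bb'$ is the graded multiplicity of $L\boxtimes L'$ in the restriction of $L(w)$. Apply part (iv) of the Main Theorem.
\end{proof}

Now let the type be arbitrary. If the $Q_{ij}$ have integer coefficients, with extreme coefficients $\pm1$, then modules over $\mathbb Q$ can be reduced modulo $p$ as in \cite[\S4.6]{K}. Write $\bar M$ for a reduction of $M$. Reduction preserves characters, and hence semicuspidality.

\begin{Corollary}\label{CRed}
Let $u=C_1\cdots C_r$ be a string over $F$. For every semicuspidal module $M$ of weight $|u|$,
$$[M:L(u)]_q=[\Res_uM:C_u]_q .$$
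In particular, suppose that $F$ has characteristic $p$ and that $w$ is a string over $\mathbb Q$ with $|w|=|u|$. If $w=w_1\cdots w_r$ with $|w_j|=|C_j|$, then
$$[\bar L(w):L(u)]_q=\prod_{j=1}^r[\bar L(w_j):C_j]_q .$$
If there is no such factorization, the multiplicity is zero.
\end{Corollary}

\begin{proof}
Iterating part (iv) of the Main Theorem gives $[\Res_uL(v):C_u]_q=\delta_{u,v}$. This proves the first formula. For the second, apply (iv) over $\mathbb Q$, and note that restriction commutes with reduction.
\end{proof}

\begin{Example}
Let $I=\{1,2\}$, $c_{12}=c_{21}=-a\le-3$ and $(\al_i,\al_i)=2$. Take $\al_1\prec\al_2$ and $\ga=\al_1+\al_2$. Here $\mult(\ga)=\mult(2\ga)=1$, so $c_1=c_2=1$. The cuspidal module $C$ of weight $\ga$ has character $12$. Let $C'$ be the cuspidal module of weight $2\ga$. The character of $C\circ C$ is
$$(1+q^{2a-4})\,1212+q^{a-2}(q+q^{-1})^2\,1122 .$$
The module $L(CC)$ is one-dimensional with character $1212$, and $C'$ has character $(q+q^{-1})^2\,1122$. Thus
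$$[\De(CC)]=(1+q^{2a-4})[L(CC)]+q^{a-2}[C'].$$
So strings shorter than $w$ do occur in $\De(w)$. For $a=3$, the multiplicities of $\ga,\dots,5\ga$ are $1,1,3,6,16$, which gives $c_1,\dots,c_5=1,1,2,3,7$.
\end{Example}

\section{More on cuspidal modules}\label{SMore}

\subsection{Cuspidal modules as simple roots}
Let $\preceq$ be arbitrary again, and let $\Om$ be a slope class. Let $\mathfrak h$ be the Cartan subalgebra of $\g$. The contravariant form is positive definite on the root spaces \cite[Theorem 11.7]{Kac}. So the subalgebra $\mathfrak h\oplus\bigoplus_{\al\in\Om}(\g_\al\oplus\g_{-\al})$ is a Borcherds algebra \cite{B}. This means that $\n_\Om$ has a presentation with homogeneous generators $x_j$, whose weights $\be_j$ are the \emph{simple roots}, and relations
\begin{equation}\label{EBor}
\begin{aligned}
(\operatorname{ad}x_j)^{1-2(\be_j,\be_k)/(\be_j,\be_j)}x_k&=0&&\text{if $(\be_j,\be_j)>0$ and $j\neq k$},\\
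[x_j,x_k]&=0&&\text{if $(\be_j,\be_k)=0$}.
\end{aligned}
\end{equation}
A simple root of positive norm occurs only once. So the relations are unaffected by a linear change of the generators of any one weight. They are homogeneous in each generator, so $U(\n_\Om)$ is graded by multisets of generators.

\begin{Theorem}\label{TBorch}
\begin{enumerate}
\item[(i)] Suppose that $\al\in\Om$ is not of the form $r|C|$ with $r\ge2$ and $C$ a cuspidal $\Om$-module of norm zero. Then the classes of the cuspidal $R_\al$-modules form a basis of the dual space of $(\n_\Om/[\n_\Om,\n_\Om])_\al$. In particular, their number is the multiplicity of $\al$ as a simple root.
\item[(ii)] Suppose that no cuspidal $\Om$-module has norm zero. Choose the generators $x_C$ in \eqref{EBor} dual to the cuspidal modules $C$. Then, for every multiset $S$ of cuspidal modules, the number of irreducible $\Om$-modules with support $S$ is $\dim U(\n_\Om)_S$.
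\end{enumerate}
\end{Theorem}

\begin{proof}
Let $J$ be the augmentation ideal of $U(\n_\Om)$. By Proposition~\ref{PCount} and \eqref{EPair}, an element of $G_\Om$ annihilates $J^{r}$ if and only if it is killed by all $\Res_{\be_1,\dots,\be_r}$ with $\be_j\in\Om$.

(i) We have $J/J^2=\n_\Om/[\n_\Om,\n_\Om]$, and the cuspidal classes annihilate $J^2$. Suppose that $x=\sum_La_L[L]$ has weight $\al$ and annihilates $J^2$. Let $r$ be the largest depth of an $L$ with $a_L\neq0$. We must show that $r=1$, so assume $r\geq2$.

Among the modules $L$ of depth $r$ with $a_L\ne0$, and the cuspidal modules $C$, choose a pair with $n:=\eps_C(L)$ maximal. Then $n\geq1$. Let $(D,N)$ correspond to $L$ under Proposition~\ref{PCrys}. Suppose that $a_{L'}\neq0$ and that $D\boxtimes N$ occurs in the restriction of $L'$. By Lemma~\ref{LTop}(ii), we have $\dep L'=r$ and $\eps_C(L')=n$. So $L'=L$ by Proposition~\ref{PCrys}. Thus $D\boxtimes N$ has coefficient $a_L\neq0$ in $\Res_{|D|,|N|}x$. Since $x$ annihilates $J^2$, the module $N$ has weight zero.

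Hence $L$ has support $C^r$, and $\al=r|C|$. By hypothesis $C$ has non-zero norm. By Lemma~\ref{LHead}, $L$ is the only irreducible module with this support. So $C^{\boxtimes r}$ has non-zero coefficient in $\Res_{|C|,\dots,|C|}x$. This is a contradiction.

(ii) We first show, by induction on $r$, that the top characters at $q=1$ of the irreducible $\Om$-modules of depth $r$ are linearly independent. Given a non-trivial relation, choose $C$ and a module $L$ occurring in it with $n:=\eps_C(L)>0$ maximal. Keep only the strings which begin with $C^n$. Let $D$ be the unique irreducible module with support $C^n$. By Proposition~\ref{PCrys} and Lemma~\ref{LTop}(ii), we obtain a non-trivial relation among the elements $\tch D\cdot\tch N$, for distinct irreducible modules $N$ of depth $r-n$. This contradicts the inductive assumption.

It follows that the annihilator of $J^{r+1}$ is spanned by the irreducible modules of depth at most $r$. So those of depth exactly $r$ give a basis of the graded dual of
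$$J^r/J^{r+1}=\bigoplus_{\#S=r}U(\n_\Om)_S .$$
If $L$ has depth $r$, then $\langle[L],x_{C_1}\cdots x_{C_r}\rangle$ is the coefficient of $C_1\cdots C_r$ in $\tch L$ at $q=1$. Hence $[L]$ vanishes on all these summands except the one indexed by its support. The result follows.
\end{proof}

\subsection{Wild cuspidal modules}
We finish with two remarks on the cuspidal modules themselves.

\begin{Remark}
Let $\preceq$ be generic, and let $C$ be a cuspidal module whose weight is not a simple root. Then $C$ is not semicuspidal for the opposite preorder. By Theorem~\ref{TClass} for that preorder, $C$ is the head of a standard module built from cuspidal modules of smaller height. Alternating between the two preorders, we obtain every cuspidal module, in a canonical way, from the modules attached to the simple roots.
\end{Remark}

\begin{Remark}\label{RUniv}
Let $\Lambda$ be a dominant weight. Adjoin a vertex $\infty$ to $I$, with
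$$(\al_\infty,\al_\infty)=2,\qquad(\al_\infty,\al_i)=-(\Lambda,\al_i).$$
Take $\theta(\al_\infty)=-1$ and $\theta(\al_i)=0$ for $i\in I$, and let $\al$ be supported on $I$. An irreducible $R_{\al_\infty+\al}$-module is cuspidal if and only if all its words begin with $\infty$. On such a module $\psi_1$ acts as zero, and so does the central element $y_1$. The relation for $\psi_1^2$ then becomes the cyclotomic relation, and the other relations involving the first strand hold automatically. So these cuspidal modules are precisely the irreducible modules of the cyclotomic KLR algebra $R_\al^\Lambda$. This is the mechanism behind the minuscule modules of \cite[\S5.1]{K}. In particular, the irreducible modules of all symmetric groups, in all characteristics, occur as cuspidal modules.
\end{Remark}

\end{document}
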